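\documentclass[11pt]{amsart}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}

\def\wb{\underline{w}}
\def\Lb{\underline{L}}
\def\Xh{\widehat{X}}
\def\D{\mathcal{D}}
\def\cP{\mathcal{P}}
\def\cN{\mathcal{N}}
\def\cM{\mathcal{M}}
\def\E{\mathscr{E}}
\def\F{\mathscr{F}}
\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\eps{\varepsilon}
\DeclareMathOperator{\dv}{div}

\newtheorem*{MainTheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Rarefaction waves and a weighted energy identity]
{On the energy estimates for multi-dimensional rarefaction waves:
a proof from one weighted identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
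Luo and Yu proved that two-dimensional perturbations of a centered rarefaction
wave obey energy estimates which lose no derivatives and are uniform up to the
initial singularity. We give a short proof of their theorem. We treat the Euler
equations as a first order symmetric system and use a large power of the sound
speed as a weight. The singular terms of the energy identity then form a
non-positive quadratic form, and the theorem follows from three applications of
the resulting inequality. The wave fronts have to be controlled only in $C^2$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

One of the basic examples in the book of Courant and Friedrichs \cite{CF} is a
piston that is suddenly withdrawn from a gas at rest. The jump in velocity does
not survive: it spreads over a fan of sound waves, and the flow is continuous at
all later times. Such a fan is a centered rarefaction wave. This paper concerns
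its stability under perturbations that break the plane symmetry.

The gas is governed by the isentropic Euler equations
\begin{equation}\label{euler}
\begin{cases}
(\partial_t+v\cdot\nabla)\rho=-\rho\dv v,\\
(\partial_t+v\cdot\nabla)v=-\rho^{-1}\nabla p,
\end{cases}
\qquad p=k_0\rho^\gamma,\quad k_0>0,\quad \gamma>1,
\end{equation}
for $x=(x_1,x_2)\in\R\times\T$, where $\T=\R/2\pi\mathbb Z$. The sound speed is
$c=\sqrt{p'(\rho)}$. Our aim is an elementary proof of the \emph{a priori}
energy estimates of Luo and Yu \cite{LY1}.

\subsection{The wave in one dimension}
Riemann \cite{Riemann} described plane flows by the invariants
\[
\wb=\frac{c}{\gamma-1}+\frac{v^1}{2},\qquad w=\frac{c}{\gamma-1}-\frac{v^1}{2},
\]
which travel with the speeds $v^1+c$ and $v^1-c$. In a forward centered wave,
$w$ is constant and $v^1+c=x_1/t$. Hence
\[
\partial_1\wb=\frac{2}{\gamma+1}\cdot\frac1t,\qquad
\partial_1c=\frac{\theta}{t},\qquad\text{where }\ \theta=\frac{\gamma-1}{\gamma+1}.
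\]
The gradient is not integrable in time. A direct use of Gronwall's inequality
from $t=\delta$ therefore costs a power of $t/\delta$. On the other hand, $c$ is
constant on each ray of the fan and strictly monotone across the rays. This will
make it a good weight.

\subsection{Earlier results in several dimensions}
The construction of multi-dimensional rarefaction fronts is one of the open
problems in Majda's book \cite{Majda}. Alinhac \cite{Al1,Al2} proved local
existence and uniqueness for general symmetrizable systems. He blew up the fan
and used a Nash--Moser scheme. The $L^2$ stability and uniqueness of the plane
wave among entropy solutions follow from the relative entropy method; see Chen
and Chen \cite{CC} and Feireisl and Kreml \cite{FK}.

Estimates without loss of derivatives were obtained by Luo and Yu \cite{LY1},
who applied them to the Riemann problem in \cite{LY2}. They work in the
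geometric framework of Christodoulou \cite{Ch}, with second order wave equations
for the Riemann invariants and two null frames. Jia and Luo \cite{JL1} extended
this method to flows with vorticity. See also He and He \cite{HH} for a weighted
geometric approach.

The work closest to ours in method is the recent paper of Jia and Luo \cite{JL2},
which constructs rarefaction waves adjacent to vacuum for
$\gamma\in(1,1.3]\cup\{\frac75,\frac53\}$. It uses the first order symmetric
system, the coordinate $x_1/t$ and Hamilton's equations for the fronts, and it
obtains damping by subtracting approximate solutions. These features are also
present below. That argument involves two overlapping characteristic charts and
profiles built from the data. We need neither, and we start from the hypotheses
of \cite{LY1}.

\subsection{A rough version of the main result}
A smooth flow, $\eps$-close to a constant state, issues from the half cylinder
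$\{t=0,\ x_1\geqslant0\}$. It is bounded on the left by a characteristic
hypersurface $C_0$. At a time $\delta>0$ we prescribe, to the left of $C_0$, data
that are close to the plane fan. The solution is foliated by characteristic
hypersurfaces $C_u$, $0\leqslant u\leqslant u^*$, called the rarefaction fronts.

\begin{MainTheorem}[Rough version]
Suppose that the energies at time $\delta$ are $O(\eps^2\delta^2)$ and that the
fluxes through $C_0$ up to time $t$ are $O(\eps^2t^2)$. If $\eps$ is small, the
solution and its fronts stay smooth up to $t=1$, and the energies of the same
orders are $O(\eps^2t^2)$, uniformly in $\delta$. For irrotational flow the same
bound holds for the fluxes through every $C_u$.
\end{MainTheorem}

The precise statement is in Section \ref{sec:theorem}.

\begin{remark}
It contains both versions of the Main Theorem of \cite{LY1}. There one has
$1<\gamma<3$, the top order is at least $9$, and the flow is irrotational. Here
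$\gamma>1$, the top order is at least $4$, and irrotationality is used only for
the outgoing fluxes. As in \cite{LY1}, the data are assumed to be given. Their
construction is the subject of \cite{LY2}.
\end{remark}

\subsection{Comments on the proof}
Let $V$ be the vector of Riemann invariants, and let $W$ be $V$ minus the plane
fan. We commute the equation for $W$ with $t\partial_1$ and $\partial_2$ and
estimate $\int c^K|U|^2dx$, where $U$ is a derivative of $W$. The terms of size
$1/t$ in the energy identity then form a quadratic form with \emph{constant}
coefficients. It is negative on the $\wb$ component because the wave is
expanding. The other two components travel across the fronts towards smaller
$c$, so the weight damps them at a rate proportional to $K/t$. For large $K$ the
whole form is non-positive, and no singular term remains
(Proposition \ref{prop:linear}).

We use this inequality three times. The first use shows that the derivatives of
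$W$ are $O(\eps)$. The second gains a factor $t$ for those that contain
$t\partial_1$. The third gains a factor $t$ for the derivatives of
$v^1+c-x_1/t$. The fronts enter only as boundaries, so we never commute with
their geometry. No boundary condition is needed on $C_{u^*}$, and on $C_0$ the
transversal derivatives are supplied by the hypotheses. This is why no derivative
is lost.

Several ingredients have known sources. The commutators, the favorable sign due
to expansion and the ``extra vanishing'' of the derivatives of $v^1+c$ are taken
from \cite{LY1}. The same sign underlies \cite{CC,FK}; for $K=\frac2{\gamma-1}$
our energy is a multiple of the quadratic part of the relative entropy. Weights
that are monotone across a wave were used by Goodman \cite{Goodman} and by
Alinhac \cite{Al3}, and the Gronwall argument in $u$ of \cite{LY1} has a similar
effect. Local existence is reduced to the Cauchy problem as in Rendall
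\cite{Rendall}. Apart from the Sobolev inequalities and the method of
characteristics, the only results we quote are the two classical theorems stated
in Section \ref{sec:continuation}.

\subsection{Organization of the paper}
Section \ref{sec:geometry} contains the equations and the commutation formula.
Section \ref{sec:energies} states the theorem and the bootstrap ansatz. Section
\ref{sec:prep} treats the initial slice and the fronts. The linear estimate is
proved in Section \ref{sec:linear} and applied in Section \ref{sec:higher}.
Section \ref{sec:closing} concludes the proof.

\section{The symmetric system and the acoustical geometry}\label{sec:geometry}

Repeated indices $i$ are summed over $1,2$, and $\nabla=(\partial_1,\partial_2)$.
We write $f\lesssim g$, or $f=O(g)$, if $|f|\leqslant Cg$ with $C$ depending only
on the parameters $\gamma,N,\bar c_0,u^*,C_*$ of Section \ref{sec:data}. We write
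$f\approx g$ if $f\lesssim g\lesssim f$. Throughout, $0<t\leqslant1$.

\subsection{Riemann invariants}
With $s=\frac{2c}{\gamma-1}$ and $B=\partial_t+v\cdot\nabla$, the system
\eqref{euler} reads $Bs+c\dv v=0$, $Bv+c\nabla s=0$. Set $\psi_2=-v^2$ and
\[
V=\big(\wb,\ w,\ v^2/\sqrt2\big)^{\mathsf T}.
\]
The map $(s,v)\mapsto\sqrt2\,V$ is orthogonal. The quantities $c$, $v^i$ and
$\lambda=v^1+c$ are linear forms in $V$. We denote their values on any
$U\in\R^3$ by $c[U]$, $v^i[U]$ and $\lambda[U]$. The equations become
\begin{equation}\label{system}
PV=0,\qquad P=\partial_t+A_i[V]\partial_i=B+cJ_i\partial_i,\qquad
A_i[U]=v^i[U]\,I+c[U]\,J_i,
\end{equation}
where
\[
J_1=\begin{pmatrix}1&0&0\\0&-1&0\\0&0&0\end{pmatrix},\qquad
J_2=\frac1{\sqrt2}\begin{pmatrix}0&0&1\\0&0&1\\1&1&0\end{pmatrix}.
\]
For $\zeta\in\R^2$ let $J(\zeta)=\zeta_iJ_i$. In the variables $(s,v)$ this is
the map $(\dot s,\dot v)\mapsto(\zeta\cdot\dot v,\ \dot s\,\zeta)$, with
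eigenvalues $0$ and $\pm|\zeta|$. We also introduce the constant vector and
matrices
\[
r=\tfrac{2}{\gamma+1}(1,0,0)^{\mathsf T},\qquad
\Lambda=I-J_1=\operatorname{diag}(0,2,1),\qquad
RU=\lambda[U]\,r=(U_1+bU_2,0,0)^{\mathsf T},
\]
where $b=\frac{\gamma-3}{\gamma+1}\in(-1,1)$. They satisfy
\begin{equation}\label{algebra}
\lambda[r]=1,\quad c[r]=\theta,\quad v[r]=(1-\theta,0),\quad
A_1[r]=I-\theta\Lambda,\quad A_2[r]=\theta J_2,\quad A_1[V]r=\lambda r .
\end{equation}

\subsection{The rarefaction fronts}
The fronts $C_u$ are the level sets of a solution $u$ of the eikonal equation
\begin{equation}\label{eikonal}
Bu=c|\nabla u|,\qquad \partial_1u<0 .
\end{equation}
They are null for the acoustical metric $-c^2dt^2+|dx-v\,dt|^2$. Let $S_{t,u}$ be
the section of $C_u$ at time $t$. The sets $\Sigma_t^u$, $C_u^t$ and $\D(t,u)$ are
the unions of the curves $S_{t',u'}$ over, respectively,
$\{t\}\times[0,u]$, $[\delta,t]\times\{u\}$ and $[\delta,t]\times[0,u]$. We
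abbreviate $\Sigma_t=\Sigma_t^{u^*}$. Integrals over $S_{t,u}$ are taken with
respect to arc length, and $\int_{C_u^t}f=\int_\delta^t\int_{S_{\tau,u}}f\,d\tau$.

Put $\kappa=|\nabla u|^{-1}$, $\nu=-\kappa\nabla u$, $\nu^\perp=(-\nu_2,\nu_1)$
and $e_1=(1,0)$. The vector fields of \cite{LY1} are
\[
\Xh=\nu^\perp\cdot\nabla,\qquad T=-\kappa\partial_\nu,\qquad
L=B+c\,\partial_\nu,\qquad \Lb=\kappa(c^{-1}B-\partial_\nu),
\]
where $\partial_\nu=\nu\cdot\nabla$; the unit vector $\widehat T$ of \cite{LY1}
is $-\nu$. The field $L$ is the characteristic field of \eqref{eikonal}, and
$S_{t,u}$ moves in the direction $\nu$ with speed $v\cdot\nu+c$. The boundary
matrix of a front is
\[
Q=(v\cdot\nu+c)I-\nu_iA_i[V]=c\,\big(I-J(\nu)\big).
\]
It is symmetric with eigenvalues $0,c,2c$, and $Qr=c\,J(e_1-\nu)r$. So, wherever
$c\approx1$,
\begin{equation}\label{Q}
\langle QU,U\rangle\approx|QU|^2\approx|Q^2U|^2,\qquad
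|Qr|+|QR|\lesssim|\nu-e_1| .
\end{equation}
Splitting $\nabla$ along $\nu$ and $\nu^\perp$ gives
\begin{equation}\label{split}
P=L-Q\,\partial_\nu+c\,J(\nu^\perp)\Xh .
\end{equation}

\subsection{The commutation formula}
Define
\[
\xi=\frac{x_1}{t},\qquad W=V-\xi r,\qquad
a=\frac{\lambda-\xi}{t}=\frac{\lambda[W]}{t},\qquad \cP=P+\frac Rt .
\]
By \eqref{algebra} we have $P(\xi r)=(\lambda-\xi)r/t=RW/t$. Hence $\cP W=0$.

For $\alpha=(j,k)$ let $Z^\alpha=(t\partial_1)^j\partial_2^k$. If $j\geqslant1$,
let $\alpha'=(j-1,k)$; terms carrying a factor $j$ are absent when $j=0$. On a
time slice the $Z^\alpha$ are the coordinate derivatives in $(\xi,x_2)$, and we
write $\partial_\xi=t\partial_1$. They commute with $\nabla$. Note that
$Z^\alpha V=Z^\alpha W+r$ for $\alpha=(1,0)$, and that $Z^\alpha V=Z^\alpha W$
for all other $\alpha\neq0$.

\begin{lemma}
For $\alpha=(j,k)\neq0$,
\begin{equation}\label{commute}
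\cP Z^\alpha W=j\theta\,(\Lambda\partial_1-J_2\partial_2)Z^{\alpha'}W+\cN_\alpha,
\qquad
\cN_\alpha=-\sum_{0\neq\beta\leqslant\alpha}\binom{\alpha}{\beta}
A_i[Z^\beta W]\,\partial_iZ^{\alpha-\beta}W,
\end{equation}
and
\begin{equation}\label{timeder}
BZ^\alpha V+(Z^\alpha a)\,r=\cP Z^\alpha W-cJ_i\partial_iZ^\alpha W .
\end{equation}
\end{lemma}

\begin{proof}
Apply $Z^\alpha$ to $\cP W=0$. We have
$Z^\alpha\partial_t=\partial_tZ^\alpha-j\partial_1Z^{\alpha'}$, and $A_i$ is
linear. The Leibniz rule gives
\[
0=\cP Z^\alpha W-j\partial_1Z^{\alpha'}W+jA_i[r]\partial_iZ^{\alpha'}W-\cN_\alpha .
\]
By \eqref{algebra} this is \eqref{commute}. The identity \eqref{timeder} is the
definition of $\cP$, because $RZ^\alpha W/t=(Z^\alpha a)r$.
\end{proof}

\section{Energies and the main theorem}\label{sec:energies}

\subsection{Energies and fluxes}
The area element used on $\Sigma_t$ in \cite{LY1} is $\kappa^{-1}dx$. The total
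energy and flux of a function $\Psi$ are defined there by
\begin{align}
\E(\Psi)(t,u)&=\frac12\int_{\Sigma_t^u}
\Big(c^{-2}\kappa^2(L\Psi)^2+(\Lb\Psi)^2+2\kappa^2(\Xh\Psi)^2\Big)\frac{dx}{\kappa}
=\int_{\Sigma_t^u}\kappa\Big(c^{-2}(B\Psi)^2+|\nabla\Psi|^2\Big)dx,\label{defE}\\
\F(\Psi)(t,u)&=\int_{C_u^t}\kappa\Big(c^{-1}(L\Psi)^2+c\,(\Xh\Psi)^2\Big).\notag
\end{align}
Set $\E_n(\psi)=\sum_{|\alpha|=n}\E(Z^\alpha\psi)$ and
$\F_n(\psi)=\sum_{|\alpha|=n}\F(Z^\alpha\psi)$. In \cite{LY1} the sums run over
words in the commuting fields $-t\partial_1$ and $\partial_2$, which changes them
by a factor between $1$ and $2^n$.

\subsection{The assumptions on the data}\label{sec:data}
Fix an integer $N\geqslant4$ and constants $\bar c_0,C_*>0$. The data consist of
the values of the exterior flow on $C_0^1$, and of smooth functions $V$ and $u$
on a strip $\Sigma_\delta$ to the left of $S_{\delta,0}$. We make four
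assumptions.

\smallskip
\noindent$\mathbf{(I_0)}$\quad The width $u^*$ is fixed, with
$0<u^*<\bar c_0/\theta$.

\smallskip
\noindent$\mathbf{(I_2)}$\quad For $\psi\in\{\wb,w,\psi_2\}$,
$1\leqslant n\leqslant N$ and $t\in[\delta,1]$,
\[
\E_n(\psi)(\delta,u^*)\leqslant C_*\eps^2\delta^2,\qquad
\F_n(\psi)(t,0)\leqslant C_*\eps^2t^2 .
\]
$\mathbf{(I_\infty)}$\quad On $\Sigma_\delta$, for $Y\in\{T,\Xh\}$,
\[
|\Xh V|\leqslant C_*\eps,\qquad
|TV+r|+\Big|\frac\kappa\delta-1\Big|+|\nu-e_1|+\frac{|Y\kappa|}{\delta}+|Y\nu|
\leqslant C_*\eps\delta .
\]
$\mathbf{(I_{ext})}$\quad On $C_0^1$,
\[
|c-\bar c_0|+|LV|+|\Xh V|+t^{-1}|\nu-e_1|\leqslant C_*\eps .
\]

The first three are contained in the assumptions of the same names in
\cite[Section 3.3]{LY1}, where $u^*=\bar c_0/(2\theta)$. The last one follows
from the standing assumption of \cite{LY1} that the exterior flow is
$O(\eps)$-close to a constant state in $C^1$. Indeed, $L$ and $\Xh$ are tangent
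to $C_0$, we have $\nu=e_1$ at $t=0$, and \eqref{eikonal} gives
$L\nu=-(\nu\cdot\Xh v+\Xh c)\,\nu^\perp$.

The flux in $\mathbf{(I_2)}$ involves $\kappa$ and the transversal derivatives of
$V$ on all of $C_0^1$. These are determined by the data through transport
equations along $L$. As is implicit in \cite{LY1}, we assume that they exist on
$C_0^1$ and that the data are compatible at the corner $S_{\delta,0}$. By Borel's
lemma this can be expressed as follows. There is a smooth, compactly supported
function $V_{\rm a}$ on $[\delta,1]\times\R\times\T$ which takes the prescribed
values on $\Sigma_\delta\cup C_0^1$ and satisfies \eqref{system} to infinite order
on $C_0^1$. No quantitative bound on $V_{\rm a}$ is assumed, and a large finite
order of compatibility would do equally well.

A \emph{solution on $\D(t^*,u^*)$} is a pair $(V,u)$ with $c>0$, smooth on a
closed region between two graphs over $(t,x_2)\in[\delta,t^*]\times\T$. The right
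boundary is $C_0$, where $u=0$, and $u=u^*$ on the left boundary. The pair
satisfies \eqref{system} and \eqref{eikonal}, takes the given values at
$t=\delta$, and $V-V_{\rm a}$ vanishes to infinite order on $C_0$.

\subsection{The main theorem}\label{sec:theorem}

\begin{MainTheorem}[A priori energy estimates]
There are $\eps_0,C>0$, depending only on $\gamma,N,\bar c_0,u^*,C_*$, with the
following property. Let $0<\delta<\frac12$ and $0<\eps<\eps_0$, and let the data
satisfy $\mathbf{(I_0)}$, $\mathbf{(I_2)}$, $\mathbf{(I_\infty)}$ and
$\mathbf{(I_{ext})}$. Then the solution exists on $\D(1,u^*)$, and for all
$(t,u)\in[\delta,1]\times[0,u^*]$,
\begin{equation}\label{mainE}
\begin{cases}
\E_0(\psi)(t,u)\leqslant C\eps^2t^2,&\psi\in\{w,\psi_2\},\\
\E_n(\psi)(t,u)\leqslant C\eps^2t^2,&\psi\in\{\wb,w,\psi_2\},\ 1\leqslant n\leqslant N.
\end{cases}
\end{equation}
Moreover, on $\D(1,u^*)$,
\begin{equation}\label{mainP}
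|LV|+|\Xh V|+|\partial_2V|+\Big|\frac\kappa t-1\Big|+\frac{|\nu-e_1|}{t}\leqslant C\eps .
\end{equation}
If the exterior flow and the data on $\Sigma_\delta$ are irrotational, then also
\begin{equation}\label{mainF}
\F_n(\psi)(t,u)\leqslant C\eps^2t^2,\qquad\psi\in\{\wb,w,\psi_2\},\ 0\leqslant n\leqslant N .
\end{equation}
\end{MainTheorem}

The modified zeroth order energy and flux of $\wb$ in \cite{LY1} involve only
$L\wb$ and $\partial_2\wb$. They are $O(\eps^2t^2)$ by \eqref{mainP}.

\subsection{The bootstrap ansatz}
For a solution on $\D(t^*,u^*)$ we use the norms
\[
\|f\|^2=\frac1t\int_{\Sigma_t}|f|^2dx=\int_{\Sigma_t}|f|^2d\xi\,dx_2,\qquad
\|f\|_m^2=\sum_{|\alpha|\leqslant m}\|Z^\alpha f\|^2,\qquad
[f]_u^2=\sup_{\delta\leqslant t\leqslant t^*}\frac1t\int_{C_u^t}|f|^2 .
\]
Splitting $[\delta,t]$ into dyadic intervals shows that
\begin{equation}\label{dyadic}
[f]_u^2\approx\sup_{\delta\leqslant t\leqslant t^*}\frac1{t^{1+m}}\int_{C_u^t}\tau^m|f|^2,
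\qquad m=1,2,
\end{equation}
where $\tau$ is the time variable on $C_u^t$. If $c\approx1$ and
$\kappa\approx t$, it follows that
\begin{equation}\label{dictionary}
\frac{\E(\Psi)(t,u^*)}{t^2}\approx\|B\Psi\|^2+\|\nabla\Psi\|^2,\qquad
\sup_{\delta\leqslant t\leqslant t^*}\frac{\F(\Psi)(t,u)}{t^2}\approx[L\Psi]_u^2+[\Xh\Psi]_u^2 .
\end{equation}
Set
\[
\cM(t)=\|\nabla W\|_N+\sum_{1\leqslant|\alpha|\leqslant N}\|Z^\alpha a\|,\qquad
q=(q_1,q_2)=(\partial_\xi u,\partial_2u).
\]
For a number $\eta\in[\eps,\sqrt\eps\,]$, the ansatz is
\[
\mathbf{(B)}\qquad\cM(t)\leqslant\eta\quad\text{and}\quad|q+e_1|\leqslant\tfrac12
\qquad\text{for }\delta\leqslant t\leqslant t^* .
\]
We shall show that $\mathbf{(B)}$ implies $\cM\lesssim\eps$ and
$|q+e_1|\lesssim\eta$. From now on $\eps$ is sufficiently small.

\section{Preliminary estimates}\label{sec:prep}

\subsection{Sobolev inequalities}

\begin{lemma}\label{lem:sobolev}
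Suppose that $|q+e_1|\leqslant\frac12$ on $\Sigma_t$. Then
\begin{gather}
\|f\|_{L^\infty(\Sigma_t)}\lesssim\|f\|_2,\qquad
\int_{S_{t,u}}|f|^2\lesssim\|f\|^2+\|\partial_\xi f\|^2\quad(0\leqslant u\leqslant u^*),
\label{sobolev}\\
\|\cN_\alpha\|_{N+1-|\alpha|}\lesssim\|\nabla W\|_N^2\qquad(1\leqslant|\alpha|\leqslant N+1).
\label{product}
\end{gather}
If in addition $\|\nabla W\|_N\leqslant1$, then
\begin{equation}\label{source}
\|\cP Z^\alpha W\|_1\lesssim\|\nabla W\|_N\qquad(1\leqslant|\alpha|\leqslant N).
\end{equation}
\end{lemma}

\begin{proof}
The map $(\xi,x_2)\mapsto(u,x_2)$ is a diffeomorphism of $\Sigma_t$ onto
$[0,u^*]\times\T$. Its differential and the inverse of its differential are
bounded. So the first order embeddings $H^1\subset L^4$ and
$W^{1,4}\subset L^\infty$ hold on $\Sigma_t$, in the coordinates $(\xi,x_2)$, with
uniform constants. Together they give the first inequality. The second is the
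one-dimensional Sobolev inequality on the segments $x_2=\text{const}$, integrated
in $x_2$. Here we use that these segments have $\xi$-length $\approx1$ and that
arc length on $S_{t,u}$ is $\approx dx_2$.

Since $t\leqslant1$, we have $|\partial_\xi f|\leqslant|\nabla f|$. Thus every
term on the left of \eqref{product} is bounded by products
$|Z^{\beta_1}\nabla W|\,|Z^{\beta_2}\nabla W|$ with
$|\beta_1|+|\beta_2|\leqslant N$. One factor has
$|\beta_l|\leqslant N/2\leqslant N-2$, and we take it in $L^\infty$. Finally,
\eqref{source} follows from \eqref{commute} and \eqref{product}.
\end{proof}

\subsection{The initial slice}

\begin{lemma}\label{lem:initial}
On $\Sigma_\delta$ we have $|q+e_1|+|\partial_\xi q|+|\partial_2q|\lesssim\eps$.
Moreover, $\cM(\delta)\lesssim\eps$.
\end{lemma}

\begin{proof}
We have $\partial_1=\nu_1\partial_\nu-\nu_2\Xh$,
$\partial_2=\nu_2\partial_\nu+\nu_1\Xh$ and $\partial_\nu=-T/\kappa$. By
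$\mathbf{(I_\infty)}$, the fields $\partial_\xi$ and $\partial_2$ are combinations
of $T$ and $\Xh$ with bounded coefficients. Since $q=-(\delta\nu_1,\nu_2)/\kappa$,
the bounds on $q$ follow from $\mathbf{(I_\infty)}$.

Similarly $\partial_\nu V=r/\delta+O(\eps)$ and $\Xh V=O(\eps)$, so that
$\nabla W=O(\eps)$. The identity
\begin{equation}\label{cu}
\partial_\xi(c+\theta u)=c[\partial_\xi W]+\theta(1+q_1)
\end{equation}
and $\mathbf{(I_{ext})}$ give $c=\bar c_0-\theta u+O(\eps)$. Hence $c\approx1$, by
$\mathbf{(I_0)}$. Now $\mathbf{(I_2)}$ and \eqref{dictionary} give
$\|BZ^\alpha V\|+\|\nabla Z^\alpha W\|\lesssim\eps$ for
$1\leqslant|\alpha|\leqslant N$. In particular $\|\nabla W\|_N\lesssim\eps$. Then
\eqref{timeder} and \eqref{source} give $\|Z^\alpha a\|\lesssim\eps$.
\end{proof}

\subsection{The control of the fronts}

\begin{proposition}\label{prop:fronts}
Under $\mathbf{(B)}$, we have $c\approx1$ on $\D(t^*,u^*)$, and
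\[
|q+e_1|+|\partial_\xi q|+|\partial_2q|+\Big|\frac\kappa t-1\Big|
+\frac{|\nu-e_1|}{t}\lesssim\eta .
\]
\end{proposition}

\begin{proof}
Let $z=(\xi,x_2)$. By \eqref{sobolev} and $N\geqslant4$, the first and second
$z$-derivatives of $a$ and $v^2$ are $O(\eta)$, and those of $c$ are $O(1)$. With
$\mathbf{(I_{ext})}$ this gives $c\lesssim1$. In the coordinates $(t,z)$ the
eikonal equation is $\partial_tu+H(t,z,q)=0$, where
\[
H=\frac{v^1-\xi}{t}\,q_1+v^2q_2-\frac ct\sqrt{q_1^2+t^2q_2^2}
=a\,q_1+v^2q_2-\frac{c\,t\,q_2^2}{\sqrt{q_1^2+t^2q_2^2}-q_1}.
\]
For $|q+e_1|\leqslant\frac12$ the last denominator is at least $1$. Therefore
\[
|H_z|+|H_{zz}|\lesssim\eta+|q_2|,\qquad|H_{zq}|+|H_{qq}|\lesssim1 .
\]
Let $S=\partial_z^2u$. We differentiate the equation once and twice, and use
$L=\partial_t+H_q\cdot\partial_z$, to obtain
\[
Lq=-H_z,\qquad LS=-\big(H_{zz}+H_{zq}S+SH_{qz}+SH_{qq}S\big).
\]
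Every integral curve of $L$ starts on $\Sigma_\delta$, where Lemma
\ref{lem:initial} applies, and is followed for a time at most $1$. The first
equation gives $|q+e_1|\lesssim\eta$ by Gronwall's inequality. The second then
gives $|LS|\lesssim\eta+|S|+|S|^2$, and so $|S|\lesssim\eta$.

The bounds on $\kappa$ and $\nu$ follow from $\kappa=t(q_1^2+t^2q_2^2)^{-1/2}$ and
$\nu=-(\kappa/t)(q_1,tq_2)$. Finally, \eqref{cu} gives
$c=\bar c_0-\theta u+O(\eta)$, so $c\approx1$.
\end{proof}

\section{The linear energy estimate}\label{sec:linear}

\begin{proposition}\label{prop:linear}
Assume $\mathbf{(B)}$. Let $0\leqslant j\leqslant N+1$, and let $U$ be a smooth
$\R^3$-valued function with
\[
\cP U=\frac{j\theta}{t}\Lambda U+F .
\]
Then, for $(t,u)\in[\delta,t^*]\times[0,u^*]$,
\begin{equation}\label{linear}
\|U(t)\|^2+\frac1t\int_{C_u^t}|QU|^2\lesssim
\|U(\delta)\|^2+\frac1t\int_{C_0^t}|QU|^2+\int_\delta^t\tau\|F(\tau)\|^2d\tau .
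\end{equation}
\end{proposition}

\begin{proof}
Let $K=2N+1+\theta^{-1}$, so that $(K+1-2j)\theta\geqslant1$. The matrices
$A_i=A_i[V]$ are symmetric, and $Bc=-\frac{\gamma-1}2c\dv v$. Hence
\begin{gather}
\partial_t\big(c^K|U|^2\big)+\partial_i\big(c^K\langle A_iU,U\rangle\big)
=c^K\big(2\langle PU,U\rangle+\langle GU,U\rangle\big),\label{identity}\\
G=\Big(1-K\frac{\gamma-1}{2}\Big)(\dv v)\,I+(K+1)J(\nabla c).\notag
\end{gather}
By \eqref{algebra}, $\dv v=(1-\theta)/t+O(|\nabla W|)$ and
$\nabla c=\theta e_1/t+O(|\nabla W|)$. Also $|\nabla W|\lesssim1$ and
$\frac{\gamma-1}2(1-\theta)=\theta$. It follows that
\[
G=\frac1t\big(I-(K+1)\theta\Lambda\big)+O(1).
\]
Since $PU=F+t^{-1}(j\theta\Lambda-R)U$, the right side of \eqref{identity} is
$c^K$ times
\[
\frac1t\Big(|U|^2-2\langle RU,U\rangle-(K+1-2j)\theta\,\langle\Lambda U,U\rangle\Big)
+2\langle F,U\rangle+O(|U|^2).
\]
The singular term is non-positive, because $|b|<1$ and therefore
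\[
|U|^2-2\langle RU,U\rangle=-(U_1+bU_2)^2+(1+b^2)U_2^2+U_3^2
\leqslant2U_2^2+U_3^2=\langle\Lambda U,U\rangle .
\]
Fix $t$ and use $2\langle F,U\rangle\leqslant t|F|^2+t^{-1}|U|^2$. For
$\tau\leqslant t$, integrate \eqref{identity} over $\Sigma_\tau^u$, whose boundary
curves move with speed $v\cdot\nu+c$. With
$E(\tau)=\int_{\Sigma_\tau^u}c^K|U|^2dx$ we get
\[
E'(\tau)+\int_{S_{\tau,u}}c^K\langle QU,U\rangle\leqslant
\int_{S_{\tau,0}}c^K\langle QU,U\rangle+\Big(C+\frac1t\Big)E(\tau)
+t\int_{\Sigma_\tau^u}c^K|F|^2dx .
\]
The Gronwall factor on $[\delta,t]$ is at most $e^{C+1}$. We integrate, divide by
$t$, and use \eqref{Q} and $c\approx1$. This bounds the flux in \eqref{linear},
and the choice $u=u^*$ bounds $\|U(t)\|^2$.
\end{proof}

\section{Energy estimates of all orders and the extra vanishing}\label{sec:higher}

In this section we assume $\mathbf{(B)}$. By \eqref{product}, the quadratic terms
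are harmless:
\begin{equation}\label{quadratic}
\|\cN_\alpha\|_{N+1-|\alpha|}\lesssim\eta^2\leqslant\eps .
\end{equation}

\subsection{The incoming flux}
We first convert the hypothesis on $\F_n$ into a bound on the flux that appears in
\eqref{linear}.

\begin{lemma}\label{lem:incoming}
For $|\alpha|\leqslant N$ we have $[Q\nabla Z^\alpha W]_0\lesssim\eps$.
\end{lemma}

\begin{proof}
Let $h_\alpha=|Q\nabla Z^\alpha W|+|\Xh Z^\alpha W|$ on $C_0$. We show
$[h_\alpha]_0\lesssim\eps$ by induction on $|\alpha|$. On $C_0$ we have
$|\nu-e_1|\lesssim\eps t$, and hence $|Qr|+|QR|\lesssim\eps t$.

By \eqref{split} and $\mathbf{(I_{ext})}$,
$|Q\nabla V|\lesssim|LV|+|\Xh V|\lesssim\eps$. Also $|Q\nabla(\xi r)|\lesssim\eps$
and $|\Xh\xi|=|\nu_2|/t\lesssim\eps$. Thus $h_0\lesssim\eps$.

Let $\alpha=(j,k)\neq0$ and $U=Z^\alpha W$. By \eqref{split},
\begin{equation}\label{normal}
Q\,\partial_\nu U=LU+c\,J(\nu^\perp)\Xh U+t^{-1}RU-\cP U .
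\end{equation}
Multiplying by $Q$ and using \eqref{Q}, we find
$h_\alpha\lesssim|LU|+|\Xh U|+\eps|U|+|\cP U|$. The operator in \eqref{commute}
can be written as
\[
\Lambda\partial_1-J_2\partial_2=\partial_1-J_i\partial_i
=c^{-1}Q\,\partial_\nu-J(\nu^\perp)\Xh+(e_1-\nu)\cdot\nabla .
\]
Therefore
\[
h_\alpha\lesssim|LZ^\alpha V|+|\Xh Z^\alpha V|+j\,h_{\alpha'}
+\eps\sum_{|\beta|\leqslant N-1}|\nabla Z^\beta W|+|\cN_\alpha| .
\]
Each term on the right is $O(\eps)$ in the norm $[\,\cdot\,]_0$. For the first two
this follows from $\mathbf{(I_2)}$ and \eqref{dictionary}. For the third it is the
induction hypothesis. For the last two it follows from the trace inequality in
\eqref{sobolev}, together with $\mathbf{(B)}$ and \eqref{quadratic}.
\end{proof}

\subsection{The estimates for $W$}

\begin{proposition}\label{prop:W}
We have $\|\nabla W\|_N\lesssim\eps$ on $[\delta,t^*]$. Moreover,
$[Q\nabla Z^\alpha W]_u\lesssim\eps$ for $|\alpha|\leqslant N$ and
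$0\leqslant u\leqslant u^*$.
\end{proposition}

\begin{proof}
Let $\beta=(j,k)$ with $1\leqslant|\beta|\leqslant N+1$, and let $U=Z^\beta W$.
Since $\partial_1Z^{\beta'}=t^{-1}Z^\beta$, the formula \eqref{commute} shows that
Proposition \ref{prop:linear} applies with
$F=-j\theta J_2\partial_2Z^{\beta'}W+\cN_\beta$. By \eqref{quadratic},
\[
\|F\|^2\lesssim Y+\eps^2,\qquad\text{where }\
Y(t)=\sum_{1\leqslant|\beta|\leqslant N+1}\|Z^\beta W\|^2 .
\]

\emph{Step 1.} The function $U$ equals $t\partial_1Z^\alpha W$ or
$\partial_2Z^\alpha W$ for some $|\alpha|\leqslant N$. By Lemmas
\ref{lem:initial} and \ref{lem:incoming}, the two data terms in \eqref{linear} are
$O(\eps^2)$. Summing over $\beta$, we obtain
$Y(t)\lesssim\eps^2+\int_\delta^tY\,d\tau$. Hence $Y\lesssim\eps^2$ and
$\|F\|\lesssim\eps$, and \eqref{linear} gives
\[
\|\partial_2Z^\alpha W\|+[Q\,\partial_2Z^\alpha W]_u\lesssim\eps,\qquad|\alpha|\leqslant N .
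\]

\emph{Step 2.} Now let $U=t\partial_1Z^\alpha W$ with $|\alpha|\leqslant N$. By
the same lemmas, the two data terms are $O(\eps^2t^2)$. By Step 1, so is
$\int_\delta^t\tau\|F\|^2d\tau$. Thus
\[
t^2\|\partial_1Z^\alpha W\|^2+\frac1t\int_{C_u^t}\tau^2|Q\,\partial_1Z^\alpha W|^2
\lesssim\eps^2t^2 .
\]
In view of \eqref{dyadic}, this completes the proof.
\end{proof}

\subsection{The extra vanishing}

\begin{proposition}\label{prop:a}
For $1\leqslant|\alpha|\leqslant N$ we have $\|Z^\alpha a\|\lesssim\eps$ on
$[\delta,t^*]$.
\end{proposition}

\begin{proof}
We apply Proposition \ref{prop:linear} with $j=0$ to
$U=RZ^\alpha W=t\,(Z^\alpha a)\,r$. The source is
\[
F=\cP U=R\,\cP Z^\alpha W+c\,(J_iR-RJ_i)\,\partial_iZ^\alpha W .
\]
By \eqref{source} and Proposition \ref{prop:W}, $\|F\|\lesssim\eps$. By Lemma
\ref{lem:initial}, $\|U(\delta)\|\lesssim\eps\delta$. On $C_0$ we have
$|QU|\lesssim\eps t\,|Z^\alpha W|$, and $[Z^\alpha W]_0\lesssim\eps$ by the trace
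inequality. So the right side of \eqref{linear} is $O(\eps^2t^2)$, and
$\|U(t)\|\lesssim\eps t$.
\end{proof}

\section{Closing the bootstrap argument}\label{sec:closing}

Take $\eta=\sqrt\eps$. By Propositions \ref{prop:fronts}, \ref{prop:W} and
\ref{prop:a},
\begin{equation}\label{improved}
\mathbf{(B)}\quad\Longrightarrow\quad\cM\lesssim\eps\quad\text{and}\quad
|q+e_1|\lesssim\sqrt\eps ,
\end{equation}
with constants independent of $\delta$ and $t^*$. For $\eps<\eps_0$ this strictly
improves $\mathbf{(B)}$. At $t=\delta$ the ansatz holds strictly, by Lemma
\ref{lem:initial}. By continuity, \emph{every} solution on a region $\D(t^*,u^*)$
with $t^*\leqslant1$ satisfies $\mathbf{(B)}$ and \eqref{improved}.

\subsection{Existence up to $t=1$}\label{sec:continuation}
We use two classical results.
\begin{itemize}
\item \emph{Extension} \cite[Chapter VI, Theorem 5]{Stein}. A domain bounded by a
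Lipschitz graph has one extension operator that is bounded on every $H^m$. Its
norm depends only on $m$ and the Lipschitz constant.
\item \emph{Local existence} \cite{Kato}, \cite[Chapter 16]{Taylor}. Let $\Phi$ be
smooth and compactly supported. The symmetric system
$\partial_tV+A_i[V]\partial_iV=\Phi$ on $\R\times\T$, with smooth compactly
supported data, has a smooth solution on some time interval. The length of this
interval and the $H^4$ norm of the solution on it are controlled by $\Phi$ and the
$H^4$ norm of the data.
\end{itemize}
Suppose that we have a solution on $\D(t^*,u^*)$ with $\delta\leqslant t^*<1$; for
$t^*=\delta$ this just means the data. We claim that it extends to the time
$\min(1,t^*+\tau_0)$, where $\tau_0>0$ may depend on $\delta$ and $V_{\rm a}$ but
not on $t^*$. Finitely many such steps then reach $t=1$.

Let $\Phi=\partial_tV_{\rm a}+A_i[V_{\rm a}]\partial_iV_{\rm a}$ to the right of
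$C_0$, and $\Phi=0$ to the left. This function is smooth. At time $t^*$, continue
$V$ by $V_{\rm a}$ to the right of $\Sigma_{t^*}$, and by the extension operator
and a cutoff to the left. The result is smooth. By $\mathbf{(B)}$, its $H^4$ norm
is bounded independently of $t^*$. Let $\widetilde V$ be the solution with these
data and source $\Phi$. It exists, and is bounded in $H^4\subset C^2$, for a time
independent of $t^*$.

To the right of $C_0$, the difference $U=\widetilde V-V_{\rm a}$ vanishes at
$t=t^*$ and satisfies
\[
\partial_tU+A_i[V_{\rm a}]\partial_iU=-A_i[U]\partial_i\widetilde V .
\]
The flux leaving this region through $C_0$ is $\langle QU,U\rangle\geqslant0$. The
standard $L^2$ estimate therefore gives $U=0$ there. So $\widetilde V$ has the
prescribed derivatives on $C_0$, and it solves \eqref{system} to the left of
$C_0$.

By Proposition \ref{prop:fronts}, on $\Sigma_{t^*}$ the function $u$ is bounded in
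$C^2$, and $c$ and $-\partial_1u$ have positive lower bounds. These bounds are
independent of $t^*$. The method of characteristics thus continues $u$ as a smooth
solution of \eqref{eikonal} for $\widetilde V$, with $c>0$, for a time $\tau_0$
independent of $t^*$. The characteristics from $S_{t^*,0}$ sweep out $C_0$. The
old and new solutions join smoothly at $t=t^*$, because they satisfy the same
evolution equations. This proves the claim.

\subsection{The energies}
We now know that $\cM\lesssim\eps$ on $[\delta,1]$. Hence $\mathbf{(B)}$ holds
with $\eta$ a constant multiple of $\eps$, and Proposition \ref{prop:fronts} gives
the bounds on $\kappa$ and $\nu$ in \eqref{mainP}. By \eqref{sobolev},
$|\nabla W|\lesssim\eps$. It follows that
$|\partial_2V|+|\Xh V|+|Q\nabla V|\lesssim\eps$, and then $|LV|\lesssim\eps$ by
\eqref{split}. This proves \eqref{mainP}, which implies \eqref{mainF} for $n=0$.

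For $\psi\in\{w,\psi_2\}$, the gradient $\nabla\psi$ is a multiple of a component
of $\nabla W$. Thus $|\nabla\psi|+|B\psi|\lesssim|\nabla\psi|+|L\psi|\lesssim\eps$.
For $1\leqslant|\alpha|\leqslant N$, \eqref{timeder} and \eqref{source} give
\[
\|BZ^\alpha V\|+\|\nabla Z^\alpha V\|\lesssim\cM\lesssim\eps .
\]
Since $\E$ increases with $u$, \eqref{mainE} follows from \eqref{dictionary}.

\subsection{The outgoing fluxes}
Assume finally that the exterior flow and the data are irrotational. The vorticity
is
\[
\omega=\nu^\perp\cdot\partial_\nu v-\nu\cdot\Xh v .
\]
In the variables $(s,v)$ we have
\begin{equation}\label{Qsv}
c^{-1}Q(\dot s,\dot v)=(\dot s-\nu\cdot\dot v,\ \dot v-\dot s\,\nu).
\end{equation}
So $Q\,\partial_\nu V$ determines $\nu^\perp\cdot\partial_\nu v$. By
\eqref{split}, the value of $\omega$ on $C_0$ is then determined by the
restriction of $V$ to $C_0$. It equals the vorticity of the exterior flow, which
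is zero. Since $Bu>0$, every particle path in $\D(1,u^*)$ comes from
$\Sigma_\delta\cup C_0$. Since $B(\omega/\rho)=0$, we conclude that
$\omega\equiv0$.

Let $1\leqslant|\alpha|\leqslant N$, $U=Z^\alpha W$ and
$(\dot s,\dot v)=Z^\alpha(s,v)$. By \eqref{Qsv}, the quantity $|Q\nabla U|$
controls
\[
\Xh\dot s-\nu\cdot\Xh\dot v,\qquad\nu^\perp\cdot\Xh\dot v,\qquad
\nu^\perp\cdot\partial_\nu\dot v .
\]
The last of these equals $\nu\cdot\Xh\dot v$, because $\dot v$ is curl free.
Therefore $|\Xh U|\lesssim|Q\nabla U|$, and \eqref{normal} gives
\[
|LZ^\alpha V|+|\Xh Z^\alpha V|\lesssim|Q\nabla U|+|Z^\alpha a|+|\cP U| .
\]
Each term on the right is $O(\eps)$ in the norm $[\,\cdot\,]_u$. For the first
this is Proposition \ref{prop:W}. For the other two we use the trace inequality in
\eqref{sobolev}, together with \eqref{source}, the bound $\cM\lesssim\eps$ and the
identity $\partial_\xi Z^\alpha a=\lambda[\partial_1Z^\alpha W]$. By
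\eqref{dictionary} this proves \eqref{mainF}, and the Main Theorem follows. \qed

\begin{thebibliography}{99}

\bibitem{Al1} S. Alinhac, \emph{Existence d'ondes de rar\'efaction pour des
syst\`emes quasi-lin\'eaires hyperboliques multidimensionnels}, Comm. Partial
Differential Equations \textbf{14} (1989), 173--230.

\bibitem{Al2} S. Alinhac, \emph{Unicit\'e d'ondes de rar\'efaction pour des
syst\`emes quasi-lin\'eaires hyperboliques multidimensionnels}, Indiana Univ.
Math. J. \textbf{38} (1989), 345--363.

\bibitem{Al3} S. Alinhac, \emph{The null condition for quasilinear wave equations
in two space dimensions I}, Invent. Math. \textbf{145} (2001), 597--618.

\bibitem{CC} G.-Q. Chen and J. Chen, \emph{Stability of rarefaction waves and
vacuum states for the multidimensional Euler equations}, J. Hyperbolic Differ.
Equ. \textbf{4} (2007), 105--122.

\bibitem{Ch} D. Christodoulou, \emph{The formation of shocks in 3-dimensional
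fluids}, European Mathematical Society, Z\"urich, 2007.

\bibitem{CF} R. Courant and K. O. Friedrichs, \emph{Supersonic flow and shock
waves}, Interscience, New York, 1948.

\bibitem{FK} E. Feireisl and O. Kreml, \emph{Uniqueness of rarefaction waves in
multidimensional compressible Euler system}, arXiv:1402.2526.

\bibitem{Goodman} J. Goodman, \emph{Nonlinear asymptotic stability of viscous
shock profiles for conservation laws}, Arch. Rational Mech. Anal. \textbf{95}
(1986), 325--344.

\bibitem{HH} H. He and Q. He, \emph{The extra vanishing structure and nonlinear
stability of multi-dimensional rarefaction waves: the geometric weighted energy
estimates}, arXiv:2603.05332.

\bibitem{JL1} J. Jia and T. Luo, \emph{Multi-dimensional structural stability of
mixed Riemann configurations containing centered rarefaction waves and surfaces of
discontinuities of gas dynamics}, arXiv:2603.14696.

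\bibitem{JL2} J. Jia and T. Luo, \emph{Multi-dimensional centered rarefaction
waves of gas dynamics with vacuum state I}, arXiv:2610.18177.

\bibitem{Kato} T. Kato, \emph{The Cauchy problem for quasi-linear symmetric
hyperbolic systems}, Arch. Rational Mech. Anal. \textbf{58} (1975), 181--205.

\bibitem{LY1} T.-W. Luo and P. Yu, \emph{On the stability of multi-dimensional
rarefaction waves I: the energy estimates}, arXiv:2302.09714.

\bibitem{LY2} T.-W. Luo and P. Yu, \emph{On the stability of multi-dimensional
rarefaction waves II: existence of solutions and applications to Riemann problem},
arXiv:2305.06308.

\bibitem{Majda} A. Majda, \emph{Compressible fluid flow and systems of
conservation laws in several space variables}, Springer, New York, 1984.

\bibitem{Rendall} A. D. Rendall, \emph{Reduction of the characteristic initial
value problem to the Cauchy problem and its applications to the Einstein
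equations}, Proc. Roy. Soc. London Ser. A \textbf{427} (1990), 221--239.

\bibitem{Riemann} B. Riemann, \emph{\"Uber die Fortpflanzung ebener Luftwellen von
endlicher Schwingungsweite}, Abh. K\"onigl. Ges. Wiss. G\"ottingen \textbf{8}
(1860), 43--65.

\bibitem{Stein} E. M. Stein, \emph{Singular integrals and differentiability
properties of functions}, Princeton University Press, 1970.

\bibitem{Taylor} M. E. Taylor, \emph{Partial differential equations III: nonlinear
equations}, 2nd ed., Springer, New York, 2011.

\end{thebibliography}

\end{document}
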